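\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\mb}{\mathbf}
\newcommand{\vp}{\varphi}
\newcommand{\izf}{{\sf IZF}}
\newcommand{\czf}{{\sf CZF}}
\newcommand{\zfc}{{\sf ZFC}}
\newcommand{\hah}{{\sf HAH}}
\newcommand{\ac}{{\sf AC}}
\newcommand{\acst}{{\sf AC}_{\sf ST}}
\newcommand{\acft}{{\sf AC}_{\sf FT}}
\newcommand{\lem}{{\sf LEM}}
\newcommand{\wlpo}{{\sf WLPO}}
\newcommand{\markov}{{\sf MP}}
\newcommand{\fo}{\Vdash}
\newcommand{\pair}[1]{\langle{#1}\rangle}
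\newcommand{\vset}[1]{\{{#1}\}_{\A}}
\newcommand{\vpair}[1]{\langle{#1}\rangle_{\!\A}}
\newcommand{\va}{\mathrm{V}(\A)}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\imp}{\rightarrow}
\newcommand{\biimp}{\leftrightarrow}
\newcommand{\nv}{{\sim}}
\newcommand{\ir}{\mb{i}}

\title[Choice in all simple types]{Choice in all simple types, extensional realizability, and excluded middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extensional realizability reconciles intuitionistic set theory with the axiom of choice in all finite types. We determine how far this goes when the power set is admitted as a type former. The axiom of choice in all simple types implies excluded middle, although it provides none of the subtypes, quotients or choice operators that Diaconescu's argument needs. Choice from $\ps(\omega)$ to $\ps(\ps(\omega))$ is enough. In particular, a topos in which the power object of the natural numbers is internally projective is Boolean. On the other hand, extensional realizability with sets of indices gives a universe for $\izf$ in which the weak limited principle of omniscience fails and every type with numerical values is a base. It follows that a simple type can be a base without entailing excluded middle if and only if it is a base in this universe.
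\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we study the axiom of choice in all simple types, $\acst$. This is the schema
\[ \forall x^\sigma\,\exists y^\tau\,\vp(x,y)\imp\exists f^{\sigma\to\tau}\,\forall x^\sigma\,\vp(x,f(x)), \]
where the types $\sigma$ and $\tau$ are built from $\omega$ by function spaces and power sets. We prove that $\acst$ implies the law of excluded middle, $\lem$, over $\izf$ (Intuitionistic Zermelo-Fraenkel set theory) and already over $\hah$ (intuitionistic higher order arithmetic). In fact, $\lem$ follows from choice from $\ps(\omega)$ to $\ps(\ps(\omega))$ (Theorem \ref{main}). By means of extensional realizability we also show that choice is harmless whenever its domain or its codomain is a \emph{numerical} type, that is, a type whose objects ultimately take numbers rather than sets as values (Theorem \ref{model}). The two results together decide, for every simple type, whether it can be a base\footnote{A set $X$ is a base if every $X$-indexed family of inhabited sets has a choice function.} without entailing $\lem$ (Corollary \ref{dichotomy}).

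That the full axiom of choice implies $\lem$ is the theorem of Diaconescu \cite{D75} and of Goodman and Myhill \cite{GM78}. It is often quoted as a fact about higher order logic. However, the proofs known to us all use more than $\acst$. Diaconescu chooses representatives for a quotient that depends on the given proposition. Goodman and Myhill apply choice to a set of inhabited subsets of $\{0,1\}$. In type theory this set is supplied by a subtype, as in Paulson \cite[Section 6.2]{P90}, or by a dependent sum, as in Maietti and Valentini \cite{MV99}. Alternatively, one assumes an extensional choice operator, as in Bell \cite{B93}. The schema $\acst$ applies only to relations that are total on an entire type, and the relevant totality statement,
\[ \forall X\subseteq\{0,1\}\ \exists i\in\{0,1\}\ (X\text{ is inhabited}\imp i\in X), \]
is not intuitionistically provable. Indeed, Theorem \ref{model} shows that choice from all simple types into $\omega$ does not imply $\lem$. To our knowledge, it was open whether $\acst$ implies $\lem$, and also whether $\ps(\omega)$ can be a base in a nonclassical universe.

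Without power sets, choice is constructively well behaved. Frittaion and Rathjen \cite{FR21} added a layer of extensionality to McCarty's generic realizability \cite{M84}, and thereby interpreted the axiom of choice in all finite types, $\acft$, in $\czf$ and in $\izf$. Frittaion \cite{F23} extended this to dependent types. Their idea is to let realizers act on pairs of equal realizers, so that a witness cannot depend on the index by which an object is presented. We use the same idea with arbitrary inhabited sets of indices in place of pairs. For toposes, such sets occur in van Oosten's work on extensional realizability \cite{O97} (see also \cite{HO03}), and the part of Theorem \ref{model} that concerns finite types is a set-theoretic counterpart of what is known there. The bases of our universe are injectively presented sets in the style of Aczel \cite{A82}. The main new result of the paper is Theorem \ref{main}, which shows that this construction makes a base of every simple type that can be one without entailing $\lem$.

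One step in the proof of Theorem \ref{main} has an analogue in the realizability universe. There, a realizer cannot tell two subsets of $\omega$ apart, so it has to return the same numerical witness for all of them. We show that an extensional choice function is under a similar constraint in any universe. It must be constant on the sets that are not distinct from $\omega$, as long as equality between its values is stable. If $\lem$ fails, this uniformity allows us to extend a certain increasing chain in $\ps(\ps(\omega))$ forever, and a Burali-Forti argument finishes the proof. The standard ingredients are the Knaster-Tarski fixed point theorem \cite{T55}, a theorem of Kurepa on well-ordered subsets of a partial order \cite{K56}, and the device, familiar from Friedman's translation \cite{F78}, of letting a fixed formula play the role of falsity.

\section{The theories $\izf$ and $\hah$}
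The theory $\izf$ is based on intuitionistic first order logic with equality, in the language with $\in$. We use the following axioms, in which $\vp$ is an arbitrary formula.
\begin{enumerate}[1.]
\item \textbf{Extensionality}: $\forall z\,(z\in x\biimp z\in y)\imp x=y$.
\item \textbf{Pairing}: $\exists z\,(x\in z\land y\in z)$.
\item \textbf{Union}: $\exists y\,\forall u\in x\,\forall v\in u\,(v\in y)$.
\item \textbf{Infinity}: $\exists x\,\forall y\,(y\in x\biimp y=0\lor\exists z\in x\,(y=z\cup\{z\}))$.
\item \textbf{Set induction}: $\forall x\,(\forall y\in x\,\vp(y)\imp\vp(x))\imp\forall x\,\vp(x)$.
\item \textbf{Separation}: $\exists y\,\forall u\,(u\in y\biimp u\in x\land\vp(u))$.
\item \textbf{Collection}: $\forall u\in x\,\exists v\,\vp(u,v)\imp\exists y\,\forall u\in x\,\exists v\in y\,\vp(u,v)$.
\item \textbf{Powerset}: $\exists y\,\forall z\,(z\in y\biimp z\subseteq x)$.
\end{enumerate}
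By Friedman \cite{F73}, $\izf$ is equiconsistent with $\sf ZF$, and hence with $\zfc$.

By $\hah$ we mean intuitionistic higher order arithmetic with full comprehension and extensionality. It is valid in every elementary topos with a natural numbers object (see \cite{LS86}).

\begin{notation}
$\lem$ is the schema $\vp\lor\neg\vp$. Markov's principle and the weak limited principle of omniscience are
\begin{gather*}
\tag{$\markov$}\forall f\colon\omega\to\omega\ (\neg\neg\exists n\,f(n)=0\imp\exists n\,f(n)=0),\\
\tag{$\wlpo$}\forall f\colon\omega\to\omega\ (\forall n\,f(n)=0\lor\neg\forall n\,f(n)=0).
\end{gather*}
\end{notation}

\section{Simple types and axiom of choice}
The simple types and their extensions are generated as follows:
\begin{itemize}
\item $o$ is a type, and $F_o=\omega$;
\item if $\sigma$ and $\tau$ are types, so is $\sigma\to\tau$, and $F_{\sigma\to\tau}$ is the set of functions from $F_\sigma$ to $F_\tau$;
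\item if $\sigma$ is a type, so is $P\sigma$, and $F_{P\sigma}=\ps(F_\sigma)$.
\end{itemize}
A type is \emph{finite} if $P$ does not occur in it. The variable $x^\sigma$ ranges over $F_\sigma$.

\begin{definition}[Axiom of choice in all simple types]
The schema $\acst$ is the union, over all simple types $\sigma$ and $\tau$, of the schemata
\[ \tag{$\ac_{\sigma,\tau}$}\forall x^\sigma\,\exists y^\tau\,\vp(x,y)\imp\exists f^{\sigma\to\tau}\,\forall x^\sigma\,\vp(x,f(x)). \]
The formula $\vp$ may contain parameters.
\end{definition}

\begin{definition}
Every type has exactly one of the forms
\[ \rho_1\to\cdots\to\rho_k\to o,\qquad \rho_1\to\cdots\to\rho_k\to P\rho_0\qquad(k\geq0), \]
with brackets associated to the right. We call types of the first form \emph{numerical} and types of the second form \emph{set-valued}. A set-valued type is \emph{large} if at least one of $\rho_0,\ldots,\rho_k$ is set-valued.
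\end{definition}

For example, $Po\to o$ is numerical, $Po$ is set-valued, and $PPo$ and $Po\to Po$ are large.

\begin{lemma}[$\izf$]\label{types}
Let $\sigma$ be set-valued.
\begin{enumerate}[\quad$(1)$]
\item $F_\sigma$ is in bijection with a power set, and $\ps(\omega)$ is a retract of $F_\sigma$.
\item If $\tau$ is large, then $\ac_{\sigma,\tau}$ implies $\ac_{Po,PPo}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on the type, every $F_\rho$ is inhabited and admits an injection from $\omega$ (use constant functions and singletons). If $\sigma$ is $\rho_1\to\cdots\to\rho_k\to P\rho_0$, then $F_\sigma$ is in bijection with $\ps(X)$, where $X=F_{\rho_0}\times\cdots\times F_{\rho_k}$. Direct and inverse image along an injection $\omega\to X$ make $\ps(\omega)$ a retract of $\ps(X)$.

(2) In the same way, $F_\tau$ is in bijection with some $\ps(Y)$. Since $\tau$ is large, $\ps(\omega)$ injects into a factor of $Y$ by (1), and so into $Y$. Hence there is an injection $j\colon\ps(\ps(\omega))\to F_\tau$. Let $r\colon F_\sigma\to\ps(\omega)$ be a retraction with section $s$. Given a formula $\vp$ that defines a total relation from $\ps(\omega)$ to $\ps(\ps(\omega))$, apply $\ac_{\sigma,\tau}$ to $\exists z\,(y=j(z)\land\vp(r(x),z))$. If $f$ is the resulting function, then $j^{-1}\circ f\circ s$ is a choice function for $\vp$.
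\end{proof}

\section{Defining extensional realizability}
In this section and the next two, the background theory is $\zfc$.

\begin{notation}
We write $mn$ for Kleene application, $[m,n]$ for a primitive recursive pairing bijection, and $m_0,m_1$ for its projections. Let $\A$ be the set of inhabited subsets of $\omega$. The letters $a,b,c,d$ range over $\A$, and a number $n$ is identified with $\{n\}\in\A$. We put
\[ ab=\{mn\colon m\in a,\ n\in b\},\quad [a,b]=\{[m,n]\colon m\in a,\ n\in b\},\quad a_i=\{m_i\colon m\in a\}, \]
where $ab$ is defined only if all the $mn$ are defined. An assertion about a term includes the assertion that it is defined.
\end{notation}

These operations are monotone with respect to inclusion, and $[a,b]_0=a$, $[a,b]_1=b$. For a term $t(x,\vec y\,)$, the s-m-n theorem gives an index $\lambda x.t(x,\vec n)$ that depends recursively on the numbers $\vec n$. We let $\lambda x.t(x,\vec b\,)$ be the set of these indices, for $n_i\in b_i$. By induction on $t$,
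\[ \tag{$\beta$}(\lambda x.t(x,\vec b\,))\,a\subseteq t(a,\vec b\,)\quad\text{whenever the right-hand side is defined.} \]

The class $\va$ of \emph{names} is the least class such that every set $x\subseteq\A\times\va$ belongs to $\va$. If $\pair{c,u}\in x$, we call $c$ a \emph{tag} of $u$ in $x$. The elements of $c$ should be thought of as equal realizers of $u\in x$. Let $|x|=\{u\colon\exists c\,\pair{c,u}\in x\}$.

\begin{definition}[Extensional realizability]
For $a\in\A$ and $\vp$ with parameters in $\va$, the relation $a\fo\vp$ is given by the clauses below. The first two are a recursion on the ranks of the names.
\begin{align*}
a&\fo x\in y&&\Leftrightarrow&&\exists\pair{c,z}\in y\,(a_0\subseteq c\land a_1\fo x=z)\\
a&\fo x=y&&\Leftrightarrow&&\forall\pair{c,z}\in x\,(a_0c\fo z\in y)\text{ and }\forall\pair{c,z}\in y\,(a_1c\fo z\in x)\\
a&\fo\vp\land\psi&&\Leftrightarrow&&a_0\fo\vp\text{ and }a_1\fo\psi\\
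a&\fo\vp\lor\psi&&\Leftrightarrow&&(a_0=\{0\}\land a_1\fo\vp)\text{ or }(a_0=\{1\}\land a_1\fo\psi)\\
a&\fo\neg\vp&&\Leftrightarrow&&\text{there is no $c$ with }c\fo\vp\\
a&\fo\vp\imp\psi&&\Leftrightarrow&&\forall c\,(c\fo\vp\imp ac\fo\psi)\\
a&\fo\forall x\in y\,\vp&&\Leftrightarrow&&\forall\pair{c,x}\in y\,(ac\fo\vp)\\
a&\fo\exists x\in y\,\vp&&\Leftrightarrow&&\exists\pair{c,x}\in y\,(a_0\subseteq c\land a_1\fo\vp)\\
a&\fo\forall x\,\vp&&\Leftrightarrow&&\forall x\in\va\,(a\fo\vp)\\
a&\fo\exists x\,\vp&&\Leftrightarrow&&\exists x\in\va\,(a\fo\vp)
\end{align*}
\end{definition}

A straightforward induction shows that if $a\fo\vp$ and $b\subseteq a$, then $b\fo\vp$. So the inclusion in ($\beta$) is as good as an equation for the purpose of finding realizers. Moreover, a formula that has a realizer has a number as a realizer.

\begin{notation}
We write $\fo\vp$ if $\vp$ has a realizer. We say that a realizer is \emph{computed} from $a,b,\ldots$ if it is $eab\cdots$ for a number $e$ that does not depend on $a,b,\ldots$ or on the names involved.
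\end{notation}

\section{Soundness for $\izf$}
The proof follows those of \cite{M84} and \cite{FR21}. We include it because our realizers are sets.

\begin{lemma}\label{logic}
Every theorem of intuitionistic first order logic with equality is realized by a number that does not depend on the names assigned to its free variables. The same holds for the equivalences between bounded quantifiers and their unbounded renderings.
\end{lemma}
\begin{proof}
By ($\beta$), the usual $\lambda$-terms realize the propositional axioms. For disjunction elimination, note that all elements of a realizer of $\vp\lor\psi$ have the same first component. The quantifier axioms are realized by the identity, and the rules preserve realizability by a fixed number.

By the recursion theorem there is an $e$ with $en=[n,[e,e]]$ for all $n$. Let $\ir=[e,e]$. Induction on $x$ gives $\ir\fo x=x$, and so
\[ [c,\ir]\fo u\in x\quad\text{whenever }\pair{c,u}\in x. \]
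Symmetry is realized by $\lambda a.[a_1,a_0]$. For transitivity, the recursion theorem gives a number $\mb t$ with
\[ \mb tab\subseteq\bigl[\lambda c.[r_0,\mb ts_1r_1],\ \lambda c.[r'_0,\mb ts'_1r'_1]\bigr], \]
where $s,r,s',r'$ abbreviate $a_0c$, $b_0s_0$, $b_1c$, $a_1s'_0$. We show by induction on $y$ that $a\fo x=y$ and $b\fo y=z$ imply $\mb tab\fo x=z$. Let $\pair{c,u}\in x$. There is $\pair{d,v}\in y$ with $s_0\subseteq d$ and $s_1\fo u=v$. Then $r\subseteq b_0d$, so $r\fo v\in z$. Thus there is $\pair{d',w}\in z$ with $r_0\subseteq d'$ and $r_1\fo v=w$. The induction hypothesis for $v$ gives $[r_0,\mb ts_1r_1]\fo u\in z$. The other inclusion is symmetric.

If $a\fo x=y$ and $b\fo y\in z$, then $[b_0,\mb tab_1]\fo x\in z$. If $a\fo x=y$ and $b\fo z\in x$, then $b_1\fo z=u$ and $a_0b_0\fo u\in y$ for some $u$, and the previous case gives a realizer of $z\in y$. Substitution for all formulae without bounded quantifiers follows by induction.

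Finally, we show by induction that every formula is realizably equivalent to its unbounded rendering. By the induction hypothesis, substitution holds for $\vp$. Suppose $a\fo\forall x\in y\,\vp(x)$ and $b\fo x\in y$. Then $b_1\fo x=z$ and $ab_0\fo\vp(z)$ for some $z$, from which we compute a realizer of $\vp(x)$. Conversely, if $a\fo\forall x\,(x\in y\imp\vp)$, then $\lambda c.a[c,\ir]\fo\forall x\in y\,\vp$. The case of $\exists x\in y$ uses the same two observations.
\end{proof}

\begin{definition}
Let $\dot n=\{\pair{m,\dot m}\colon m<n\}$ and $\dot\omega=\{\pair{n,\dot n}\colon n\in\omega\}$. For a name $x$, let
\[ x^\sharp=\{\pair{[c,d],u}\colon\pair{c,u}\in x,\ d\in\A\},\qquad\dot\ps(x)=\{\pair{0,z}\colon z\subseteq x^\sharp\}. \]
\end{definition}

\begin{theorem}\label{sound}
For every theorem $\vp$ of $\izf$ there is a number $e$ such that $\zfc$ proves $e\fo\vp$. The axioms of infinity and powerset are witnessed by $\dot\omega$ and $\dot\ps(x)$.
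\end{theorem}
\begin{proof}
By Lemma \ref{logic}, it remains to treat the axioms.

\textbf{Extensionality}. If $a\fo\forall z\,(z\in x\biimp z\in y)$, then $[\lambda c.a_0[c,\ir],\lambda c.a_1[c,\ir]]\fo x=y$.

\textbf{Pairing}. Take $z=\{\pair{0,x},\pair{0,y}\}$. Both conjuncts are realized by $[0,\ir]$.

\textbf{Union}. Take $y=\bigcup|x|$ and the realizer $\lambda cd.[d,\ir]$.

\textbf{Infinity}. The formula $\dot0=0$ is realized trivially. Let $k=n+1$. The formulae $\forall x\in\dot n\,(x\in\dot k)$ and $\dot n\in\dot k$ are realized by $\lambda m.[m,\ir]$ and $[n,\ir]$. The formula $\forall x\in\dot k\,(x\in\dot n\lor x=\dot n)$ is realized by an index of the map that sends $m$ to $[0,[m,\ir]]$ if $m<n$, and to $[1,\ir]$ otherwise. So a realizer of $\dot k=\dot n\cup\{\dot n\}$ is computed from $n$. Hence it is realized that $\dot\omega$ contains $0$, that it is closed under successor, and that each of its elements is $0$ or the successor of an element. With extensionality, this gives the axiom.

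\textbf{Set induction}. Choose $e$ with $em\simeq m(\lambda c.em)$ for all $m$, and let $a$ realize the premise. We show $ea\fo\vp(x)$ by induction on $x$. By the induction hypothesis, $\lambda c.ea\fo\forall y\in x\,\vp(y)$. Hence $a(\lambda c.ea)\fo\vp(x)$, and $ea$ is a subset of this realizer.

\textbf{Separation}. Let $y=\{\pair{[c,d],u}\colon\pair{c,u}\in x,\ d\fo\vp(u)\}$. Then
\[ \lambda b.[[b_0,\ir],b_1]\fo\forall u\in y\,(u\in x\land\vp(u)),\qquad\lambda cd.[[c,d],\ir]\fo\forall u\in x\,(\vp(u)\imp u\in y). \]

\textbf{Collection}. Let $a$ realize the premise. There is a set $Y$ of names such that for every $\pair{c,u}\in x$ we have $ac\fo\vp(u,v)$ for some $v\in Y$. Take $y=\{\pair{0,v}\colon v\in Y\}$ and the realizer $\lambda c.[0,ac]$.

\textbf{Powerset}. If $z\subseteq x^\sharp$, then $\lambda b.[b_0,\ir]\fo z\subseteq x$. Conversely, let $z$ be any name and $a\fo z\subseteq x$. Let $z'\subseteq x^\sharp$ be the name constructed above for separating from $x$ the elements of $z$. By extensionality, we compute from $a$ a realizer $b$ of $z=z'$. Then $[0,b]\fo z\in\dot\ps(x)$.
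\end{proof}

\section{Realizing the axiom of choice in numerical types}
Let $\vset{u,v}=\{\pair{0,u},\pair{1,v}\}$ and $\vpair{u,v}=\vset{\vset{u,u},\vset{u,v}}$. A fixed number realizes that $\vset{u,v}$ is the unordered pair of $u$ and $v$. By soundness, a fixed number realizes that $\vpair{u,v}$ is their ordered pair.

\begin{definition}
A name $x$ is
\begin{itemize}
\item \emph{injective} if any $\pair{c,u},\pair{c',u'}\in x$ with $\fo u=u'$ are identical;
\item \emph{disjoint} if any $\pair{c,u},\pair{c',u'}\in x$ with $c\cap c'\neq\emptyset$ are identical.
\end{itemize}
If $x$ is injective, each $u\in|x|$ has a unique tag $c_u$. For a function $g\colon|x|\to\va$, we then put
\[ \dot g=\{\pair{c_u,\vpair{u,g(u)}}\colon u\in|x|\}. \]
\end{definition}

The name $\dot\omega$ is disjoint. It is also injective, because $m<n$ and $\fo\dot m=\dot n$ would give $\fo\dot m\in\dot m$, against soundness.

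\begin{lemma}[Choice]\label{base}
There are numbers that realize, for every injective $x$ and every $g\colon|x|\to\va$, the statements ``$\dot g$ is a function with domain $x$'' and ``$x$ is a base''.
\end{lemma}
\begin{proof}
The tag of $u$ in $x$ is also the tag of $\vpair{u,g(u)}$ in $\dot g$. This gives realizers for ``$\dot g$ is a relation with domain $x$''. For single-valuedness, suppose we are given realizers of $\vpair{u,g(u)}=\pair{s,t}$ and $\vpair{u',g(u')}=\pair{s,t'}$, where $u,u'\in|x|$. We compute realizers of $u=u'$, $g(u)=t$ and $g(u')=t'$. By injectivity, $u$ and $u'$ are the same name, and hence so are $g(u)$ and $g(u')$. Thus we can compute a realizer of $t=t'$.

Now let $a\fo\forall u\in x\,\exists v\,(\pair{u,v}\in R)$. For each $u\in|x|$, choose a name $g(u)$ such that $ac_u\fo\pair{u,g(u)}\in R$. From $a$ we compute a realizer of $\dot g\subseteq R$.
\end{proof}

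The next definition is where extensionality is built in. A function is tagged with the set of all its indices, so a realizer has to act on all of them at once.

\begin{definition}
Let $x$ and $y$ be injective. For $g\colon|x|\to|y|$, let
\[ T(g)=\{m\in\omega\colon\forall u\in|x|\,(mc_u\subseteq c_{g(u)})\}, \]
where $c_{g(u)}$ is the tag in $y$. Put $E(x,y)=\{\pair{T(g),\dot g}\colon g\colon|x|\to|y|,\ T(g)\neq\emptyset\}$.
\end{definition}

\begin{lemma}[Function types]\label{arrow}
If $x$ and $y$ are injective, then $E(x,y)$ is injective, and it is realized that $E(x,y)$ is the set of functions from $x$ to $y$. If $y$ is also disjoint, so is $E(x,y)$.
\end{lemma}
\begin{proof}
Suppose $\fo\dot g=\dot h$ and $u\in|x|$. Then $\fo\vpair{u,g(u)}\in\dot h$, so there is $u'\in|x|$ with $\fo u=u'$ and $\fo g(u)=h(u')$. Since $x$ and $y$ are injective, $g(u)$ and $h(u)$ are identical. Hence $g=h$, and $E(x,y)$ is injective. If $m\in T(g)\cap T(h)$, then $mc_u\subseteq c_{g(u)}\cap c_{h(u)}$ for all $u$. So $g=h$ if $y$ is disjoint.

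Let $\pair{T(g),\dot g}\in E(x,y)$. We have $[T(g)c_u,\ir]\fo g(u)\in y$ for all $u\in|x|$. Together with Lemma \ref{base}, this allows us to compute from $T(g)$ a realizer of $\dot g\colon x\to y$.

Conversely, let $a\fo f\colon x\to y$. From $a$ we compute $b\fo\forall u\in x\,\exists v\in y\,(\pair{u,v}\in f)$. For $u\in|x|$, choose $g(u)\in|y|$ with
\[ (bc_u)_0\subseteq c_{g(u)},\qquad(bc_u)_1\fo\pair{u,g(u)}\in f. \]
Then $d=\lambda c.(bc)_0$ is a subset of $T(g)$, and from $b$ we compute a realizer of $\dot g\subseteq f$. In $\izf$, two functions with the same domain are equal if one is included in the other. So we compute $b'\fo f=\dot g$, and $[d,b']\fo f\in E(x,y)$.
\end{proof}

For finite types, define $\dot F_o=\dot\omega$ and $\dot F_{\sigma\to\tau}=E(\dot F_\sigma,\dot F_\tau)$. These names are injective and disjoint, and $\fo\dot F_\sigma=F_\sigma$.

\begin{lemma}[Uniformity]\label{up}
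For every finite type $\tau$ and every formula $\vp$,
\[ \fo\forall x\,\bigl(\forall z\in\ps(x)\,\exists y^\tau\,\vp(z,y)\imp\exists y^\tau\,\forall z\in\ps(x)\,\vp(z,y)\bigr). \]
\end{lemma}
\begin{proof}
We may use the names $\dot\ps(x)$ and $\dot F_\tau$. Let $a$ realize the premise, and let $b=a0$. For every $z\subseteq x^\sharp$ there is $\pair{c,y}\in\dot F_\tau$ with $b_0\subseteq c$ and $b_1\fo\vp(z,y)$. Since $\dot F_\tau$ is disjoint, $\pair{c,y}$ does not depend on $z$. So $[b_0,\lambda c.b_1]$ realizes the conclusion.
\end{proof}

\begin{theorem}\label{model}
The following are realized, provably in $\zfc$:
\begin{enumerate}[\quad$(1)$]
\item ``$F_\sigma$ is a base'', for every numerical type $\sigma$;
\item $\ac_{\sigma,\tau}$, whenever $\sigma$ or $\tau$ is numerical;
\item $\markov$ and $\neg\wlpo$.
\end{enumerate}
Hence $\izf$ together with all these principles is consistent relative to $\izf$.
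\end{theorem}
\begin{proof}
By Lemmas \ref{base} and \ref{arrow}, it is realized that all finite types are bases. By soundness, it suffices to derive (1) and (2) in $\izf$ from this and the principle of Lemma \ref{up}.

We claim that every numerical $F_\sigma$ is in bijection with some $F_{\sigma^-}$, where $\sigma^-$ is finite. Let $o^-=o$. Suppose $\sigma$ is $\rho\to\tau$, so that $\tau$ is numerical. If $\rho$ is numerical, let $\sigma^-$ be $\rho^-\to\tau^-$. Otherwise $F_\rho$ is in bijection with a power set, by Lemma \ref{types}. Uniformity then makes every function from $F_\rho$ to $F_{\tau^-}$ constant, and we let $\sigma^-=\tau^-$.

The claim gives (1), and hence (2) for numerical $\sigma$. If $\sigma$ is set-valued and $\tau$ is numerical, the claim and uniformity provide a constant choice function.

For (3), observe that the elements of $\dot F_{o\to o}$ are the pairs $\pair{T(g),\dot g}$, where $g$ is (a copy of) a total recursive function and $T(g)$ is the set of its indices. The formula $\dot g(\dot n)=0$ has a realizer if and only if $g(n)=0$, and in that case one is computed from $n$. If $\fo\neg\neg\exists n\,\dot g(n)=0$, then $g$ has a zero. The search for the least zero returns the same number for every index in $T(g)$, and this yields a realizer of $\markov$. If a number $e$ realized $\wlpo$, then for every index $m$ of a total function, $(em)_0$ would decide whether that function is identically zero. This would solve the halting problem. So $\wlpo$ has no realizer, and $\neg\wlpo$ is realized.
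\end{proof}

\begin{remark}\label{stable}
One can also accommodate power sets that contain only the $\neg\neg$-stable subsets. For injective $x$, consider the name $N(x)=\{\pair{0,S}\colon S\subseteq x\}$. If $S\subseteq x$ and $u\in|x|$, then $\fo u\in S$ holds exactly when $\pair{c_u,u}\in S$. Hence $N(x)$ is injective, and $\lambda cd.[c,\ir]\fo\forall u\in x\,(\neg\neg u\in S\imp u\in S)$. Conversely, suppose $a\fo z\subseteq x$ and $b\fo\forall u\in x\,(\neg\neg u\in z\imp u\in z)$. For $S=\{\pair{c_u,u}\in x\colon{\fo u\in z}\}$ we have $[a,\lambda c.bc0]\fo z=S$. So $N(x)$ names the set of $\neg\neg$-stable subsets of $x$. Every set built from $\omega$ by this operation and by function spaces is therefore a base in $\va$.
\end{remark}

\section{Choice in power types implies excluded middle}\label{sec lem}
We now work in $\izf+\ac_{Po,PPo}$. Fix a formula $\vartheta$, and let $v$ be the formula $\vartheta\lor\neg\vartheta$. Our goal is to prove $v$. All we shall use about $v$ is that $\neg\neg v$ holds.

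\begin{notation}
Write $\nv\vp$ for $\vp\imp v$. A formula $\vp$ is \emph{stable} if $\nv\nv\vp\imp\vp$. A set $D$ is \emph{separated} if $X=Y$ is stable for all $X,Y\in D$.
\end{notation}

The following familiar facts will be used without mention. Every formula $\nv\vp$ is stable. Stable formulae are closed under conjunction, universal quantification, and implication with an arbitrary premise. The formula $v$ implies every stable formula. When proving a stable formula, we may use a hypothesis $\nv\nv\psi$ as if it were $\psi$. In particular, we may then distinguish the cases $\psi$ and $\nv\psi$, since $\nv\nv(\psi\lor\nv\psi)$ holds.

\begin{definition}
Let
\[ W=\{w\subseteq\omega\colon\nv\nv(w=\omega)\land(v\imp w=\omega)\},\qquad L=\ps(W). \]
\end{definition}

Note that $\omega\in W$ and $L\subseteq\ps(\ps(\omega))$. If $w\in W$, and $z\subseteq\omega$ is such that $w=\omega\imp z=\omega$, then $z\in W$.

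The first lemma is the counterpart of Lemma \ref{up}. Here it is the extensionality of the choice function that forces the witness to be constant.

\begin{lemma}[Uniformity]\label{uniform}
Let $D\subseteq L$ be separated. Then
\[ \forall w\in W\,\exists Y\in D\,\vp(w,Y)\imp\exists Y\in D\,\forall w\in W\,\vp(w,Y). \]
\end{lemma}
\begin{proof}
For $w\subseteq\omega$, let
\[ r(w)=\{n\in\omega\colon\nv\nv(w=\omega)\imp(n\in w\lor v)\}. \]
Each of $v$, $w=\omega$ and $\nv(w=\omega)$ implies $r(w)=\omega$. Hence $r(w)\in W$. If $w\in W$, then $n\in r(w)$ is equivalent to $n\in w\lor v$, and so to $n\in w$. Thus $r$ is a retraction of $\ps(\omega)$ onto $W$.

Assume the premise, and apply $\ac_{Po,PPo}$ to the formula $Y\in D\land\vp(r(w),Y)$. Restricting the choice function to $W$, we get $G\colon W\to D$ with $\vp(w,G(w))$ for all $w\in W$. For $w\in W$, we have $\nv\nv(w=\omega)$, and hence $\nv\nv(G(w)=G(\omega))$. As $D$ is separated, $G(w)=G(\omega)$. So $Y=G(\omega)$ is as required.
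\end{proof}

\begin{lemma}\label{nontrivial}
If $W=\{\omega\}$, then $v$.
\end{lemma}
\begin{proof}
For every $w\subseteq\omega$, the set $\{n\in\omega\colon0\in w\lor\nv(0\in w)\}$ belongs to $W$, and so equals $\omega$. Therefore
\[ \forall w\in\ps(\omega)\,\exists Y\in\ps(\ps(\omega))\,\bigl((Y=1\land0\in w)\lor(Y=0\land\nv(0\in w))\bigr), \]
where $0=\emptyset$ and $1=\{\emptyset\}$. Let $g\colon\ps(\omega)\to\{0,1\}$ be a choice function, and let $z=\{n\in\omega\colon v\}$. If $g(\omega)=0$, then $\nv(0\in\omega)$, and so $v$. If $g(z)=1$, then $0\in z$, and so $v$. In the remaining case $g(z)\neq g(\omega)$. Then $z\neq\omega$, so $\neg v$, which contradicts $\neg\neg v$.
\end{proof}

\begin{definition}[Successor]
For $w\in W$, let $w'=\{n\colon n+1\in w\}$, which is again in $W$. For $X\in L$, let
\[ X^+=\{w\in W\colon0\in w\imp w'\in X\}. \]
\end{definition}

The operation $X\mapsto X^+$ is monotone. The next lemma is the heart of the proof.

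\begin{lemma}[Descent]\label{descent}
Let $D\subseteq L$ be separated, with $\omega\in Y$ for all $Y\in D$, and let
\[ X=\{\omega\}\cup\bigcup_{Y\in D}Y^+. \]
If $X^+\subseteq X$, then $\nv\nv\exists Y\in D\,(X\subseteq Y)$.
\end{lemma}
\begin{proof}
For $w\in W$, let
\[ \hat w=\{n\in\{0\}\colon w\in X\}\cup\{n+1\colon n\in w\}. \]
Since $\omega\in X$, we have $w=\omega\imp\hat w=\omega$, and so $\hat w\in W$. Moreover $\hat w'=w$, and $0\in\hat w$ if and only if $w\in X$. Hence, for every $Y\in L$,
\[ \hat w\in Y^+\biimp(w\in X\imp w\in Y). \]
In particular $\hat w\in X^+$, so $\hat w\in X$ by assumption. By the definition of $X$, we obtain
\[ \tag{1}\forall w\in W\,\bigl(w=\omega\lor\exists Y\in D\,(w\in X\imp w\in Y)\bigr). \]
The conclusion is stable, so we may distinguish two cases.

Suppose $D$ is inhabited. Every element of $D$ contains $\omega$, so the first disjunct in (1) implies the second. Lemma \ref{uniform} gives a single $Y\in D$ such that $w\in X\imp w\in Y$ for all $w\in W$. That is, $X\subseteq Y$.

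Suppose $\nv(D\text{ is inhabited})$. Then the second disjunct in (1) implies $v$, and hence $w=\omega$. So $W=\{\omega\}$. Lemma \ref{nontrivial} gives $v$, which implies the conclusion.
\end{proof}

We are going to iterate the successor operation along a tree that is too tall for $L$. For $X,Y\in L$, write
\[ X\approx Y\text{ for }\nv\nv(X=Y),\qquad X\preceq Y\text{ for }\nv\nv(X\subseteq Y),\qquad X\prec Y\text{ for }X\preceq Y\land\nv(Y\preceq X). \]
The following is a negative translation of Kurepa's theorem \cite{K56}. It uses no choice.

\begin{lemma}\label{kurepa}
There are a separated set $K$ and a relation $<$ on $K$ such that:
\begin{enumerate}[\quad$(1)$]
\item $<$ is transitive;
\item if $T<S$ and $T'<S$, then $\nv\nv(T<T'\lor T=T'\lor T'<T)$;
\item if $\vp(S)$ is stable for all $S\in K$, and $\forall S\in K\,(\forall T<S\,\vp(T)\imp\vp(S))$, then $\forall S\in K\,\vp(S)$;
\item if $h\colon K\to L$ satisfies $h(T)\prec h(S)$ whenever $T<S$, then $v$.
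\end{enumerate}
\end{lemma}
\begin{proof}
We first recall the classical argument, for an arbitrary partial order $(L,\preceq)$. Let $K$ be the set of well-ordered subsets of $L$. For $X\in S\in K$, let $S_X=\{Y\in S\colon Y\prec X\}$. Put $T<S$ if $T=S_X$ for some $X\in S$. We have $(S_X)_Y=S_Y$ for $Y\in S_X$. So $<$ is transitive, and the predecessors of $S$ are ordered like $S$ itself. This gives (1), (2) and (3).

Suppose $h\colon K\to L$ is strictly increasing. Say that $S\in K$ is \emph{guided} if $X=h(S_X)$ for all $X\in S$. Of two guided sets $S$ and $T$, one is an initial segment of the other. Otherwise their largest common initial segment $I$ would be $S_X=T_Y$ for some $X\in S$ and $Y\in T$. Then $X=h(I)=Y$, and $I\cup\{X\}$ would be a larger common initial segment. It follows that the union $U$ of all guided sets belongs to $K$ and is guided. For $X\in U$ we have $X=h(U_X)\prec h(U)$. So $U\cup\{h(U)\}$ is guided and properly contains $U$, a contradiction.

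This argument takes place in classical second order logic. It quantifies over elements and subsets of $L$, it mentions $\vp$ only as a predicate of subsets, and it mentions $h$ only through the relation $X=h(S)$. We interpret it in our setting as follows.
\begin{itemize}
\item Individual variables range over $L=\ps(W)$. Equality and order are read as $\approx$ and $\preceq$.
\item Set variables range over those $S\subseteq L$ for which $X\in S$ is stable for all $X\in L$. Equality between such sets is actual equality, and it is stable.
\item Falsity is read as $v$. Disjunctions and existential quantifiers are prefixed with $\nv\nv$.
\item $K$ is the set of all $S$ in the range of the set variables that satisfy the translation of ``$S$ is well-ordered'', and $<$ is given by the translation of its definition.
\item $\vp(S)$ is read as $S\in K\imp\vp(S)$, and $X=h(S)$ as $S\in K\land X\approx h(S)$.
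\end{itemize}
All translated formulae are stable, so classical logic is sound for them. Stable formulae respect $\approx$, so the equality axioms hold. The relation $\preceq$ is a partial order modulo $\approx$. Comprehension holds by separation, since the subset defined by a stable formula is in the range of the set variables. The translations of the four classical conclusions are (1)--(4).
\end{proof}

\begin{theorem}\label{main}
$\izf+\ac_{Po,PPo}$ proves $\lem$.
\end{theorem}
\begin{proof}
We prove $v$. Let $K$ and $<$ be as in Lemma \ref{kurepa}. We want a function $h\colon K\to L$ such that
\[ \tag{2}h(S)=\{\omega\}\cup\bigcup_{T<S}h(T)^+\qquad\text{for all }S\in K. \]
Recursion along $<$ is not available, since we have induction only for stable formulae. However, the right-hand side of (2) is monotone in $h$, and the functions from $K$ to $L$ form a complete lattice under pointwise inclusion. By the Knaster-Tarski theorem, whose proof is intuitionistic, the intersection of all $h$ that satisfy (2) with $\supseteq$ in place of $=$ is a solution. Fix this $h$.

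If $T<S$, then $h(T)^+\subseteq h(S)$ by (2). Also $h(T)\subseteq h(S)$, by (2) and transitivity. Let $\vp(S)$ be the stable formula
\[ \nv\bigl(h(S)^+\subseteq h(S)\bigr). \]
If $T<S$ and $h(S)\subseteq h(T)$, then $h(T)^+\subseteq h(T)$. Therefore
\[ \tag{3}T<S\land\vp(T)\imp h(T)\prec h(S). \]

We prove $\vp(S)$ for all $S\in K$ by Lemma \ref{kurepa}(3). Assume $\vp(T)$ for all $T<S$, and let
\[ D=\{h(T)\colon T<S\}. \]
We check that $D$ is separated. Let $T,T'<S$ and $h(T)\approx h(T')$. It suffices to show $T=T'$. This formula is stable, so by Lemma \ref{kurepa}(2) we may assume that $T<T'$, $T=T'$ or $T'<T$. In the first case (3) gives $h(T)\prec h(T')$. Together with $h(T)\approx h(T')$ this yields $v$, and hence $T=T'$. The third case is symmetric.

Now suppose $h(S)^+\subseteq h(S)$. By (2), Lemma \ref{descent} applies to $D$ with $X=h(S)$. It gives
\[ \nv\nv\exists T<S\,(h(S)\subseteq h(T)). \]
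On the other hand, (3) and the induction hypothesis give $\nv\exists T<S\,(h(S)\subseteq h(T))$. So $v$ holds. This proves $\vp(S)$ and completes the induction.

By (3), we now have $h(T)\prec h(S)$ whenever $T<S$. Lemma \ref{kurepa}(4) yields $v$.
\end{proof}

\begin{corollary}\label{hah}
$\hah+\ac_{Po,PPo}$ proves $\lem$. An elementary topos with a natural numbers object $N$ is Boolean if the power object of $N$ is internally projective.
\end{corollary}
\begin{proof}
We have $W\subseteq F_{Po}$, $L\subseteq F_{PPo}$ and $K\subseteq F_{PPPo}$, and $h$ can be taken to be a relation between $F_{PPPo}$ and $F_{Po}$. Apart from those in $\vartheta$, all quantifiers in this section are bounded by simple types. The only principles used besides choice are comprehension, extensionality and elementary facts about $\omega$. So the proof can be read in $\hah$.

Suppose that $(-)^{PN}$ preserves epimorphisms. Exponentials with exponent $PN$ in a slice are pullbacks of exponentials in the topos, so the same is true in every slice. Hence $\ac_{Po,PPo}$ holds in the internal logic, with parameters. Taking for $\vartheta$ a variable over the subobject classifier, we see that the topos is Boolean.
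\end{proof}

\begin{corollary}\label{large}
If $\sigma$ is set-valued and $\tau$ is large, then $\izf+\ac_{\sigma,\tau}$ proves $\lem$. In particular, $\acst$ implies $\lem$, and so does choice for any class of types that is closed under $\to$ and contains a set-valued type.
\end{corollary}
\begin{proof}
By Lemma \ref{types} and Theorem \ref{main}. If $\sigma$ is set-valued, then $\sigma\to\sigma$ is large.
\end{proof}

\begin{corollary}\label{dichotomy}
Assume that $\izf$ is consistent. For a simple type $\sigma$, the following are equivalent:
\begin{enumerate}[\quad$(1)$]
\item $\sigma$ is set-valued;
\item $\izf+\ac_{\sigma,PPo}$ proves $\lem$;
\item $\izf+\text{``$F_\sigma$ is a base''}$ proves $\lem$;
\item $\izf+\markov+\text{``$F_\sigma$ is a base''}$ proves $\wlpo$;
\item $\zfc$ proves that ``$F_\sigma$ is a base'' has no realizer.
\end{enumerate}
\end{corollary}
\begin{proof}
Corollary \ref{large} shows that (1) implies (2). Clearly (2) implies (3), and (3) implies (4). Since $\markov$ and $\neg\wlpo$ are realized, (4) implies (5) by soundness. Finally, if $\sigma$ is numerical, then (5) fails by Theorem \ref{model} and the consistency of $\zfc$.
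\end{proof}

\section{Conclusions}
We have shown that the axiom of choice in all simple types is a classical principle, and that extensional realizability marks the exact boundary for bases. The numerical types can all be bases at once, in a universe where $\wlpo$ fails. No other simple type can be a base unless $\lem$ holds. By Remark \ref{stable}, the obstruction comes from the subsets that are not $\neg\neg$-stable.

Theorem \ref{main} concerns choice as an axiom. Its proof applies choice to relations whose totality is known only under hypotheses, and so it says nothing against the corresponding rules. For the rule of choice in finite types see \cite{FNR23}, and for the rule of countable choice in higher order logic see \cite{FLS26}.

For individual pairs of types, our results leave one family of cases undecided. The schema $\ac_{\sigma,\tau}$ does not imply $\lem$ if $\sigma$ or $\tau$ is numerical, and it does if $\sigma$ is set-valued and $\tau$ is large. We do not know what happens when $\sigma$ is set-valued and $\tau$ is set-valued but not large. The basic instance is $\ac_{Po,Po}$.

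We close with a related question. The set $\ps(1)$ of truth values is not the extension of one of our types, and it is a retract of $\ps(\omega)$. Does $\lem$ follow if $\ps(1)$ is a base? The proof of Lemma \ref{descent} stores an additional truth value in a subset of $\omega$ by shifting it, and we do not know of a substitute for this step in $\ps(1)$.

\end{document}
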